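\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title[A short proof of the Henigman--Karshon theorem]
{A short proof of the Henigman--Karshon theorem on non-contractible orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Henigman and Karshon: a faithful
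symplectic action of a torus of dimension at least $n-1$ on a closed
connected $2n$-manifold is Hamiltonian exactly when its orbit maps are
null-homotopic. The proof is an induction on the dimension of the torus,
based on Morse--Bott theory and Stokes's theorem. It uses neither the
wall-crossing formula for the Duistermaat--Heckman measure nor the theory
of complexity one spaces. It also gives their stronger result for actions
with isotropic orbits, from which we deduce their conjecture on actions
with non-isotropic orbits.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Orbit maps and momentum maps}

Consider a faithful symplectic action of a torus $T$ on a closed connected
symplectic manifold $(M^{2n},\omega)$. The orbit maps
$\rho_x\colon T\to M$, $a\mapsto a\cdot x$, are all homotopic to each other.
A Hamiltonian action has a fixed point, and a fixed point makes the orbit
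maps null-homotopic. One would like to know when these implications can be
reversed.

A fixed point forces the action to be Hamiltonian on K\"ahler manifolds
(Frankel~\cite{frankel}), on four-manifolds (McDuff~\cite{mcduff}), and when
$\dim T=n-1$ (Kim~\cite{kim}). For circle actions on four-manifolds,
null-homotopic orbit maps are already enough
(Lalonde--McDuff--Polterovich~\cite{lmp}). On six-manifolds, however, there
are non-Hamiltonian circle actions with fixed points (McDuff~\cite{mcduff}),
and free ones with contractible orbits (Kotschick~\cite{kotschick}). So the
bound on $\dim T$ in the following recent theorem is sharp.

\begin{theorem}[Henigman--Karshon {\cite[Theorem 1.1]{hk}}]\label{thm:main}
A faithful symplectic action of a torus $T$ on a closed connected symplectic
manifold $(M^{2n},\omega)$, with $\dim T\ge n-1$, is Hamiltonian if and only
if its orbit maps are null-homotopic.
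\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

The argument in~\cite{hk} treats the Hamiltonian and the non-Hamiltonian
directions of $T$ simultaneously. It shows that the non-Hamiltonian part acts
locally freely, using Benoist's connectedness theorem~\cite{benoist} and the
wall-crossing results of Guillemin--Lerman--Sternberg~\cite{gls} and
Graham~\cite{graham}. The reduced spaces of this part have arbitrary
dimension, and a Chern class on them is shown to vanish by means of Karshon
and Tolman's Moser-type theorem for complexity one spaces~\cite{kt}.

We remove the Hamiltonian directions first. The reduced spaces that remain
are two-dimensional, so the Chern class is measured by integration, and none
of these results is needed.

\subsection{Actions with isotropic orbits}

Let $\ft$ be the Lie algebra of $T$, and let $\ft_\Z:=\ker(\exp)$. We call
$\xi\in\ft$ \textbf{Hamiltonian} if the closed one-form $\iota_{\xi_M}\omega$
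is exact, where $\xi_M$ is the vector field generated by $\xi$. Each
$\xi\in\ft_\Z$ determines a loop
\[
\gamma_\xi(s):=\exp(s\xi)\cdot x,\qquad 0\le s\le 1,
\]
whose free homotopy class does not depend on $x$. As in~\cite{hk},
Theorem~\ref{thm:main} comes from a stronger statement about these loops.

\begin{theorem}[Henigman--Karshon {\cite[Theorem 1.3]{hk}}]\label{thm:isotropic}
Consider a faithful symplectic action of a torus $T$ on a closed connected
symplectic manifold $(M^{2n},\omega)$, with isotropic orbits and with
$\dim T\ge n-1$. If $\xi\in\ft_\Z$ is not Hamiltonian, then $\gamma_\xi$ has
infinite order in $\pi_1(M)$.
\end{theorem}

We prove Theorem~\ref{thm:isotropic} in Section~\ref{sec:proof}, by induction
on $\dim T$. There are three steps.
\begin{enumerate}
\item If some subcircle is Hamiltonian, we replace $M$ by the minimum of its
momentum map. This preserves the hypotheses and the fundamental group, and
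lowers the dimension of the torus.
\item If no subcircle is Hamiltonian, then the action is locally-free.
Otherwise, Stokes's theorem on a four-dimensional reduced space would give a
sum of negative numbers equal to zero.
\item If the action is locally-free, then $M$ fibres over a torus. The area of
the reduced surfaces is affine and positive along every line, hence constant.
This produces a closed one-form on a fibre that detects $\gamma_\xi$.
\end{enumerate}

The closest earlier argument is Kim's proof of his fixed point
theorem~\cite[Section 3]{kim}. He too either passes to the extremum of a
Hamiltonian circle, using a theorem of Li~\cite{li}, or reduces to a
four-dimensional orbifold and applies McDuff's argument~\cite[Lemma 3]{mcduff}.
Steps (1) and (2) adapt these two ideas to actions that need not have fixed
points. Kim uses only that the fundamental group of the extremum surjects onto
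$\pi_1(M)$. Our main observation is that this map, being also injective,
transports the conclusion of Theorem~\ref{thm:isotropic}. Step (3) is the
four-dimensional argument of Lalonde--McDuff--Polterovich~\cite{lmp}, with a
torus in place of a circle; the fibration and the closed one-form are also used
in~\cite[Sections 3 and 6]{hk}. We prove everything that we need from these
papers.

\subsection{Actions with non-isotropic orbits}

The two-form $\omega_T:=\rho_x^*\omega$ on $T$ is translation invariant and
independent of $x$ (see \S\ref{subsec:momentum}). The following extension of
Theorem~\ref{thm:isotropic} was conjectured in~\cite[Conjecture 8.5]{hk}.

\begin{theorem}\label{thm:general}
Consider a faithful symplectic action of a torus $T$ on a closed connected
symplectic manifold $(M^{2n},\omega)$. Suppose that $\omega_T$ has rank $2r$
and that $\dim T\ge n+r-1$. If $\xi\in\ft_\Z$ is not Hamiltonian, then
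$\gamma_\xi$ has infinite order in $\pi_1(M)$.
\end{theorem}

We deduce Theorem~\ref{thm:general} from Theorem~\ref{thm:isotropic} in
Section~\ref{sec:nonisotropic}. It plays no role in the proof of
Theorem~\ref{thm:main}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up torus-valued momentum maps and proves the
Morse-theoretic facts behind Step (1). Sections~\ref{sec:free}
and~\ref{sec:chern} carry out Steps (2) and (3). Section~\ref{sec:proof}
contains the induction, and Section~\ref{sec:nonisotropic} treats
non-isotropic orbits.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and prove two known lemmas. Throughout,
$(M,\omega)$ is a nonempty closed connected symplectic manifold, on which a
torus $T$ acts faithfully and symplectically.

\subsection{Torus-valued momentum maps}\label{subsec:momentum}

An invariant form on $T$ is determined by its cohomology class. Hence
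$\omega_T=\rho_x^*\omega$ is independent of $x$, and the orbits are isotropic
if and only if $\rho_x^*[\omega]=0$.

The next lemma is a standard perturbation; compare \cite[Lemma 1]{mcduff} and
\cite[Appendix D]{hk}.

\begin{lemma}\label{lem:integral}
Suppose that the orbits are isotropic and that $\xi\in\ft$ is not Hamiltonian.
Then both statements also hold for some invariant symplectic form whose
cohomology class is integral.
\end{lemma}

\begin{proof}
The kernel $W$ of $\rho_x^*\colon H^2(M;\R)\to H^2(T;\R)$ is defined over $\Q$
and contains $[\omega]$. Represent a basis of $W$ by invariant closed forms.
Adding a small linear combination of them to $\omega$, we reach a rational
class in $W$. If the combination is small enough, then the form stays
non-degenerate, and a non-zero period of $\iota_{\xi_M}\omega$ stays non-zero.
Finally, multiply by a suitable positive integer.
\end{proof}

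Suppose that the orbits are isotropic and that $[\omega]$ is integral. For
$\eta\in\ft_\Z$, the period of $\iota_{\eta_M}\omega$ over a loop is an integer,
because up to sign it is the area of the two-torus that the loop sweeps out.
So there is a \textbf{momentum map}
\[
\mu\colon M\to\ft^*/\ft_\Z^*,\qquad
\langle d\mu,\eta\rangle=-\iota_{\eta_M}\omega\quad\text{for all }\eta\in\ft,
\]
where $\ft_\Z^*$ is the dual lattice. It is $T$-invariant since the orbits are
isotropic. For a subtorus $K$, projection gives a $T$-invariant momentum map
$\mu_K\colon M\to\fk^*/\fk_\Z^*$. As for any momentum map, $\mu_K$ is a
submersion exactly at the points whose stabilizer in $K$ is finite, and for a
regular value $y$ the reduced space $\mu_K^{-1}(y)/K$ is a closed symplectic
orbifold of dimension $\dim M-2\dim K$.

The differential forms on a reduced space are the \textbf{basic} forms on the
level set, that is, the invariant forms whose contractions with the generating
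vector fields vanish. We use two standard facts about compact oriented
orbifolds~\cite{satake1,satake2}: Stokes's theorem holds, and on a closed
connected one, a top-degree form with integral zero is exact.

\subsection{Morse theory for circle actions}

Part (a) of the following lemma is due to McDuff~\cite[proof of Lemma 2]{mcduff},
and part (b) to Li~\cite{li}. Contracting orbits along the gradient flow, as we
do below, is also used in~\cite{li2}.

\begin{lemma}\label{lem:morse}
Suppose that $[\omega]$ is integral, and let $C\subset T$ be a subcircle.
\begin{enumerate}[\rm(a)]
\item If $C$ is not Hamiltonian, then at every point of $M^C$ it has both a
positive and a negative isotropy weight.
\item If $C$ is Hamiltonian, then the set $F$ on which its real-valued momentum
map is minimal is a connected component of $M^C$, and the inclusion induces an
isomorphism $\pi_1(F)\to\pi_1(M)$.
\end{enumerate}
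\end{lemma}

\begin{proof}
Let $\mu_C\colon M\to\R/\Z$ be a momentum map for $C$. Let $\widehat M$ be a
connected component of the covering space
$\{(x,t)\in M\times\R\mid \mu_C(x)=t \bmod\Z\}$, and let $f(x,t):=t$. The
function $f\colon\widehat M\to\R$ is proper. In case (a) it is unbounded above
and below. In case (b) we have $\widehat M\cong M$, and $f$ is a real-valued
momentum map.

The critical points of $f$ are the points over $M^C$. By the equivariant Darboux
theorem, near such a point $f$ is a constant plus a non-zero multiple of
$\sum a_j|z_j|^2$, where the $a_j$ are the weights. So $f$ is Morse--Bott with
even indices. When $c$ crosses a critical value, the sublevel set $\{f\le c\}$
changes, up to homotopy, by attaching the negative disc bundle $D$ of each
critical manifold along its sphere bundle $S$. As $S$ is empty or connected,
components of sublevel sets never merge. Since $\widehat M$ is connected, it
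follows that each regular sublevel set has at most one component. A critical
manifold of index zero starts a new component, so it must be the whole set on
which $f$ attains its global minimum. The same holds for $-f$. This proves (a)
and the first assertion of (b).

It remains to see, in case (b), that attaching $D$ along $S$ does not change the
fundamental group when the index is positive. The map $\pi_1(S)\to\pi_1(D)$ is
onto. Its kernel is trivial if the index is at least four, and is generated by a
fibre of $S$ if the index is two. By van Kampen's theorem, we only need this
fibre to be contractible in the sublevel set to which it is attached. The
attachment can be made equivariantly~\cite{wasserman}, and then the fibre is a
$C$-orbit. The downward gradient flow of an invariant metric carries this orbit,
within the sublevel set, into a small invariant ball around a fixed point, where
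it contracts.
\end{proof}

\section{Local freeness}\label{sec:free}

In this section, we carry out Step (2). The reduction to dimension four follows
Kim~\cite{kim}. Equation~\eqref{eq:sum} below is the orbifold form of McDuff's
obstruction~\cite[Lemma 3]{mcduff}; it is also the simplest case of the
localization formula~\cite{ab,bv}.

\begin{proposition}\label{prop:free}
Suppose that the orbits are isotropic, that $[\omega]$ is integral, and that
$\dim M=2n$ and $\dim T=n-1$. If no subcircle of $T$ is Hamiltonian, then the
action is locally-free.
\end{proposition}

\begin{proof}
Suppose not, so that some subcircle has a fixed point. Choose a subcircle $C$ and
a component $F$ of $M^C$ for which $\dim F$ is as large as possible. Then $F$ is
a $T$-invariant symplectic submanifold, and $F\ne M$. No two-torus in $T$ fixes
$F$ pointwise: the kernel of one of its weights normal to $F$ would contain a
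circle with a larger fixed component.

Write $T=C\times K$. Then $K$ acts on $F$ with finite kernel, so some point of
$F$ has finite stabilizer in $K$, and $\mu_K|_F$ is a submersion there. By Sard's
theorem, $\mu_K(F)$ contains a regular value $y$ of $\mu_K$. Set
$N:=\mu_K^{-1}(y)$. The reduced space $Q:=N/K$ is a closed symplectic orbifold of
dimension four, on which $C$ acts with at least one fixed point. Let $X$ be the
vector field on $Q$ that generates this action.

Consider any fixed point $K\cdot z\in Q$, and let $H$ be the stabilizer of $z$ in
$T$. The map $H\to T/K$ is onto and has finite kernel $\Gamma:=H\cap K$, so the
identity component $H_0$ is a circle. Let $O\subset T_zM$ be the tangent space to
$K\cdot z$. By the slice theorem, $Q$ is modelled near our point on $V/\Gamma$,
where
\[
V:=T_zN/O=O^\omega/O
\]
is a four-dimensional symplectic representation of $H$. The group $H$ acts
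trivially on $O$ and on $T_zM/O^\omega\cong O^*$, so all the non-zero weights of
$H_0$ on $T_zM$ occur in $V$. By Lemma~\ref{lem:morse}(a), the two weights of
$H_0$ on $V$ have opposite signs. Identify $V$ with $\CC^2$ symplectically so that
$H$ acts diagonally. In polar coordinates $(r_j,\varphi_j)$ we then have
\[
X=a\,\partial_{\varphi_1}+b\,\partial_{\varphi_2}\qquad\text{with}\qquad ab<0 .
\]
In particular, the fixed points in $Q$ are isolated.

On the complement of the fixed points, choose a $C$-invariant one-form $\alpha$
with $\alpha(X)=1$. Using an invariant partition of unity, we arrange that near
each fixed point
\[
\alpha=\frac{a^{-1}r_1^2\,d\varphi_1+b^{-1}r_2^2\,d\varphi_2}{r_1^2+r_2^2}.
\]
On the unit sphere in $\CC^2$, this form satisfies
$\alpha\wedge d\alpha=(ab)^{-1}\lambda\wedge d\lambda$, where
$\lambda:=r_1^2\,d\varphi_1+r_2^2\,d\varphi_2$. By scale invariance, the integral
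of $\alpha\wedge d\alpha$ over any sphere about the origin is therefore
$4\pi^2/ab$.

Cartan's formula gives $\iota_Xd\alpha=0$, so the top-degree form
$d\alpha\wedge d\alpha$ vanishes, and $\alpha\wedge d\alpha$ is closed. Stokes's
theorem on the complement in $Q$ of small balls around the fixed points now gives
\begin{equation}\label{eq:sum}
\sum_{\text{fixed points}}\frac{1}{|\Gamma|\,ab}=0 .
\end{equation}
The sum is nonempty and all its terms are negative, which is a contradiction.
\end{proof}

\section{Locally-free actions}\label{sec:chern}

In this section, we carry out Step (3). The computation of $A'(t)$ below is that
of Duistermaat and Heckman~\cite{dh}, in the case of surfaces.

\begin{proposition}\label{prop:loop}
Suppose that the orbits are isotropic, that $[\omega]$ is integral, and that
$\dim M=2n$ and $\dim T=n-1$. If the action is locally-free, then $\gamma_\xi$ has
infinite order in $\pi_1(M)$ for every non-zero $\xi\in\ft_\Z$.
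\end{proposition}

\begin{proof}
The momentum map $\mu\colon M\to\ft^*/\ft_\Z^*$ is a submersion, hence a fibre
bundle by Ehresmann's theorem. Let $Z$ be a connected component of a fibre; it is
$T$-invariant. Since $\pi_2$ of a torus vanishes, $\pi_1(Z)\to\pi_1(M)$ is
injective. So it suffices to find a closed one-form on $Z$ that takes the value
$1$ on $\xi_Z$.

Choose $p\in\ft^*$ with $\langle p,\xi\rangle=1$, and an invariant vector field
$Y$ on $M$ with $d\mu(Y)=p$ (take the horizontal lift for an invariant metric).
Let $\psi_t$ be its flow, and for $t\in\R$ set
\[
\omega_t:=(\psi_t^*\omega)|_Z,\qquad \theta_t:=(\psi_t^*\iota_Y\omega)|_Z,
\qquad\text{so that}\qquad \frac{d}{dt}\,\omega_t=d\theta_t .
\]
The reduced space $\Sigma:=Z/T$ is a closed connected two-dimensional orbifold.
Each $\psi_t$ maps $Z$ equivariantly onto a component of a fibre of $\mu$, so each
$\omega_t$ descends to an area form on $\Sigma$. Orient $\Sigma$ by $\omega_0$. By
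continuity,
\[
A(t):=\int_\Sigma\omega_t>0\qquad\text{for all }t\in\R .
\]
The form $\theta_t$ is invariant, and
$\theta_t(\eta_Z)=\omega(Y,\eta_M)=\langle p,\eta\rangle$ for all $\eta\in\ft$.
Hence $d\theta_t$ and $\theta_t-\theta_0$ are basic, and Stokes's theorem gives
\[
A'(t)=\int_\Sigma d\theta_t=\int_\Sigma d\theta_0 .
\]
Thus $A$ is a positive affine function on $\R$. It must be constant, so
$\int_\Sigma d\theta_0=0$. Therefore $d\theta_0=d\beta$ for a basic one-form
$\beta$, and $\theta_0-\beta$ is the required closed one-form.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

In this section, we run the induction that proves Theorem~\ref{thm:isotropic}, and
then deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:isotropic}]
We argue by induction on $\dim T$. If $\dim T=0$, there is nothing to prove.
Multiplying $M$ by two-spheres on which $T$ acts trivially, we may assume that
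$\dim T=n-1$; this changes neither $T$ nor $\pi_1(M)$, and $\xi$ remains
non-Hamiltonian. By Lemma~\ref{lem:integral}, we may also assume that $[\omega]$
is integral. If no subcircle of $T$ is Hamiltonian, then
Propositions~\ref{prop:free} and~\ref{prop:loop} finish the proof.

Otherwise, let $C$ be a Hamiltonian subcircle, and let $F$ be the minimum of its
momentum map. By Lemma~\ref{lem:morse}(b), $F$ is a closed connected $T$-invariant
symplectic submanifold, say of dimension $2n'$, and $\pi_1(F)\to\pi_1(M)$ is an
isomorphism. Let $H\supset C$ be the subgroup of $T$ that fixes $F$ pointwise. For
$x\in F$, it acts faithfully on $T_xM$ and trivially on $T_xF$, so it embeds as an
abelian subgroup of the unitary group $U(n-n')$ of the normal space. Hence
$\dim H\le n-n'$. The torus $T/H$ acts faithfully on $F$, with isotropic orbits,
and
\[
n'-1\le\dim T/H<\dim T .
\]
The image of $\xi$ lies in the integral lattice of $T/H$, and it generates the same
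loops in $F$ as $\xi$ does. Since $\pi_1(F)\to\pi_1(M)$ is surjective,
$\iota_{\xi_M}\omega$ has a non-zero period over a loop in $F$, so the image of
$\xi$ is not Hamiltonian on $F$. By induction, $\gamma_\xi$ has infinite order in
$\pi_1(F)$. Since $\pi_1(F)\to\pi_1(M)$ is injective, it has infinite order in
$\pi_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the action is Hamiltonian. Let $\eta\in\ft$ generate a dense
one-parameter subgroup. A point at which the Hamiltonian function of $\eta$ is
minimal is fixed by $T$, and every orbit map is homotopic to the constant orbit map
of this point.

Conversely, suppose that the orbit maps are null-homotopic. Then
$\rho_x^*[\omega]=0$, so the orbits are isotropic, and all the loops $\gamma_\xi$
are contractible. By Theorem~\ref{thm:isotropic}, every element of $\ft_\Z$ is
Hamiltonian. Hamiltonian functions for a basis of $\ft_\Z$ form a momentum map
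$M\to\ft^*$, which is invariant because the orbits are isotropic.
\end{proof}

\begin{remark}
As in~\cite[Corollary 1.2]{hk}, the conditions of Theorem~\ref{thm:main} are also
equivalent to the inclusion of one orbit, or of every orbit, being null-homotopic.
Indeed, an orbit map factors through the inclusion of its orbit. In the other
direction, let the action be Hamiltonian, and let $x$ have stabilizer $H$. The
component of $M^H$ through $x$ is a closed Hamiltonian $T$-manifold, so it contains
a fixed point, and a path in it from $x$ to that point contracts $T\cdot x$.
\end{remark}

\begin{remark}
The Splitting Lemma~\cite[Lemma 1.5]{hk}, an ingredient of the original proof, now
becomes a consequence of Theorem~\ref{thm:isotropic}. The Lie algebra of a
stabilizer is spanned by lattice vectors whose loops are contractible, so it
consists of Hamiltonian elements. Conversely, a Hamiltonian vector field vanishes
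somewhere. Thus the Hamiltonian elements form the Lie algebra of the subtorus
generated by the identity components of the stabilizers. Any closed subgroup that
meets this subtorus in a finite set acts locally freely.
\end{remark}

\section{Actions with non-isotropic orbits}\label{sec:nonisotropic}

In this section, we prove Theorem~\ref{thm:general}. The idea is to cancel
$\omega_T$ by multiplying $M$ with a symplectic torus of dimension $2r$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $E\subset\ft^*=H^1(T;\R)$ be the image of $\rho_x^*$ on $H^1(M;\R)$. It is a
rational subspace. If some element of $E$ is non-zero on $\xi$, then $\gamma_\xi$
already has infinite order in homology. So assume that $E$ annihilates $\xi$.

For each $\eta\in\ft$, the form
$\omega_T(\eta,\cdot)=\rho_x^*(\iota_{\eta_M}\omega)$ lies in $E$. Hence
\[
\omega_T=\sum_{j=1}^r a_j\wedge b_j\qquad\text{with}\qquad a_j,b_j\in E .
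\]
Choose a linear map $a\mapsto\tilde a$ from $E$ to the invariant closed one-forms on
$M$ such that $\rho_x^*\tilde a=a$. For rational $a_j',b_j'\in E$ sufficiently close
to $a_j,b_j$, the invariant form
\[
\omega+\sum_{j=1}^r\big(\tilde a_j'\wedge\tilde b_j'-\tilde a_j\wedge\tilde b_j\big)
\]
is symplectic, $\xi$ is not Hamiltonian for it, and its pullback to $T$ is
$\sum a_j'\wedge b_j'$. Replacing $\omega$ by a suitable multiple of this form, we
may assume that $a_j,b_j\in E\cap\ft_\Z^*$.

Let $T$ act on $\R^{2r}/\Z^{2r}$, with coordinates $u_1,v_1,\dots,u_r,v_r$, by
translations through the homomorphism with differential $(a_1,b_1,\dots,a_r,b_r)$.
The diagonal action on
\[
\Big(M\times\R^{2r}/\Z^{2r},\ \ \omega-\sum_{j=1}^r du_j\wedge dv_j\Big)
\]
is faithful and symplectic, and its orbits are isotropic. The product has dimension
$2(n+r)$, and $\dim T\ge(n+r)-1$. The element $\xi$ acts trivially on the second
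factor and is not Hamiltonian. By Theorem~\ref{thm:isotropic}, the loop
$(\gamma_\xi,\mathrm{const})$ has infinite order in $\pi_1(M)\times\Z^{2r}$, so
$\gamma_\xi$ has infinite order in $\pi_1(M)$.
\end{proof}

\end{document}
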